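# Generic preprojective modules and MV polytopes: a proof without reflections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baumann and Kamnitzer proved that the generic values of the functions $\dim\operatorname{Hom}(N(\gamma),-)$ on a component of Lusztig's nilpotent variety define a Mirković–Vilonen polytope, and that this gives an isomorphism of crystals. We give a short proof in all types ADE and in every characteristic. All the tropical Plücker relations are instances of one exchange formula, which holds for any two modules with a one-dimensional extension space and is proved by linear algebra. We use no reflection functors, tilting theory, crystal reflections or reduction to rank two.

## 1. Introduction

### 1.1. Notation

Let $K$ be an algebraically closed field and $Q=(I,\Omega)$ a quiver of type ADE. Let $H=\Omega\sqcup\Omega^*$ be the set of arrows of the double quiver, with source and target maps $s,t$ and involution $a\mapsto a^*$. Put $\varepsilon=1$ on $\Omega$ and $\varepsilon=-1$ on $\Omega^*$.

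A *module* is a finite-dimensional module over the preprojective algebra $\Pi$. Thus it is a graded space $M=\bigoplus_{i\in I}M_i$ with maps $M_a:M_{s(a)}\to M_{t(a)}$ such that
$$\sum_{a\in H}\varepsilon(a)M_aM_{a^*}=0 .$$
The algebra $\Pi$ is finite-dimensional, and its simple modules are the one-dimensional modules $S_i$. We write $\hom$ and $\operatorname{ext}$ for the dimensions of $\operatorname{Hom}_\Pi$ and $\operatorname{Ext}^1_\Pi$.

Let $\alpha_i$, $\omega_i$ and $W$ be the simple roots, fundamental weights and Weyl group. The invariant scalar product is normalized by $(\omega_i,\alpha_j)=\delta_{ij}$. We write $i\sim j$ for adjacent vertices. The dimension vector of $M$ is $[M]=\sum_i(\dim M_i)\alpha_i$. Let $\Lambda(\nu)$ be the variety of module structures on a graded space of dimension vector $\nu$, and let $\mathbf B$ be the set of irreducible components of all the $\Lambda(\nu)$.

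The set of *chamber weights* is $\Gamma=\bigcup_iW\omega_i=-\Gamma$. A *BZ datum* is a family of integers $A=(A_\gamma)_{\gamma\in\Gamma}$ with the following properties.

**(BZ1)** $A_{-\omega_i}=0$ for all $i$.

**(BZ2)** $A_{-w\omega_i}+A_{-ws_i\omega_i}\ge\sum_{k\sim i}A_{-w\omega_k}$ for all $w$ and $i$.

**(BZ3)** If $i\sim j$ and the roots $w\alpha_i,w\alpha_j$ are positive, then the *tropical Plücker relation* holds:
$$A_{-ws_i\omega_i}+A_{-ws_j\omega_j}=\max\bigl(A_{-ws_js_i\omega_i}+A_{-w\omega_j},\ A_{-ws_is_j\omega_j}+A_{-w\omega_i}\bigr).$$

The *MV polytope* of $A$ is $\{v:(\gamma,v)\le A_\gamma\text{ for all }\gamma\in\Gamma\}$. It determines $A$, and we identify the set $\mathcal{MV}$ of MV polytopes with the set of BZ data [K1].

For $\gamma\in-W\omega_i$, let $N(\gamma)$ be the unique module with dimension vector $\gamma+\omega_i$ whose socle is $S_i$ or zero. For other weights, $N(\gamma)$ is defined by additivity on each Weyl chamber. We reprove existence and uniqueness in Section 4. Put
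$$D_\gamma(T)=\hom(N(\gamma),T),$$
and let $D_\gamma(Z)$ be the generic value of this function on a component $Z$.

### 1.2. The theorem

Both $\mathbf B$ and $\mathcal{MV}$ are crystals; their structures are recalled in Section 6. We write $b\mapsto\Lambda_b$ and $b\mapsto P(b)$ for the isomorphisms from $B(-\infty)$ onto them, due to Kashiwara–Saito [KS] and Kamnitzer [K1, K2] respectively.

**Theorem 1** (Baumann–Kamnitzer [BK, §§4.1, 6.1, 6.2]).

(a) *For every module $T$, the family $(D_\gamma(T))_{\gamma\in\Gamma}$ satisfies* (BZ1) *and* (BZ2).

(b) *For every $Z\in\mathbf B$, the family $\operatorname{Pol}(Z)=(D_\gamma(Z))_{\gamma\in\Gamma}$ is a BZ datum.*

(c) *The map $\operatorname{Pol}:\mathbf B\to\mathcal{MV}$ is an isomorphism of crystals, and $\operatorname{Pol}(\Lambda_b)=P(b)$ for all $b\in B(-\infty)$.*

### 1.3. Previous proofs

The main difficulty is (BZ3). The original proof [BK] constructs $N(\gamma)$ using framed quivers and reflection functors. It proves (BZ3) for $w=1$ by an explicit deformation with two cases, and then uses induction on the length of $w$. The induction needs reflection functors to preserve genericity. This is established through a diagram of fibrations that identifies them with Saito's crystal reflections.

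Baumann, Kamnitzer and Tingley [BKT] describe the polytope as the convex hull of the dimension vectors of the submodules of a generic module. They use the tilting theory of Buan, Iyama, Reiten and Scott to identify each 2-face with the polytope of a module over a rank-two preprojective algebra. They must again show that this reduction preserves genericity; see [BKT, §1.6]. Their work also covers affine type.

Murakami [M] extends these results to symmetrizable finite types other than $G_2$, using framed algebras and $\tau$-tilting theory. Related comparisons of parametrizations are due to Jiang [J] and, in type A, Saito [S].

### 1.4. What is new

We replace both the rank-two computation and the reduction to it by the following statement.

**Theorem 2** (generic exchange formula). *Let $X,Y$ be modules with $\operatorname{ext}(X,Y)\le1$, and let*
$$0\to X\to E\to Y\to0,\qquad 0\to Y\to E'\to X\to0$$
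*be exact sequences. For $T$ in a dense open subset of any component $Z\in\mathbf B$,*
$$\hom(X,T)+\hom(Y,T)=\max\bigl(\hom(E,T),\hom(E',T)\bigr).$$

The proof uses only the trace pairing and straight lines in $\Lambda(\nu)$. Every relation (BZ3) is a direct instance of Theorem 2. The module $T$ is never transformed, so no genericity has to be transported along the Weyl group.

The facts we need about $N(\gamma)$ come from one dimension identity, Lemma 3(i). It also yields the convex hull description of [BKT]. Apart from textbook facts, we quote only the descriptions of the two crystals named in Theorem 1(c), and we use them only for that part. The Kashiwara–Saito theorem in type ADE is a consequence of the argument.

To my knowledge, Theorem 2 and this proof of Theorem 1 are new. Several ingredients have precedents.

- For exchange sequences of maximal rigid modules and a maximal rigid test module, the formula in Theorem 2 appears in dual form in [GLS2, Proposition 12.4]; compare also [BMR]. It is a tropical counterpart of the multiplication formula in [GLS1].
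- Section 2 is standard [CB, GLS1]. Deforming along a line is also the idea of the case $w=1$ in [BK]. Step 2 in Section 3 is a linear version of Lusztig's theorem that $\Lambda(\nu)$ is Lagrangian [L2].
- The construction of $N(\gamma)$ by iterated socles is from [GLS2]. Its uniqueness as a submodule of an injective module appears in [ST]. For Proposition 5, compare [BKT] and [F].

Everything we use from this list is proved below.

## 2. The trace pairing

For modules $M,N$, put
$$C^0(M,N)=\bigoplus_{i\in I}\operatorname{Hom}_K(M_i,N_i),\qquad C^1(M,N)=\bigoplus_{a\in H}\operatorname{Hom}_K(M_{s(a)},N_{t(a)}).$$
Define $d:C^0\to C^1$ by $(dp)_a=N_ap-pM_a$. Its kernel is $\operatorname{Hom}(M,N)$, so $\hom(M,-)$ is upper semicontinuous on $\Lambda(\nu)$. Its image is the space $B^1(M,N)$ of coboundaries.

An element $u\in C^1(M,N)$ is a cocycle if the matrices $\left(\begin{smallmatrix}N_a&u_a\\0&M_a\end{smallmatrix}\right)$ define a module, that is, if
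$$\partial u:=\sum_{a\in H}\varepsilon(a)(N_au_{a^*}+u_aM_{a^*})=0.$$
Writing $Z^1(M,N)$ for the space of cocycles, we have $\operatorname{Ext}^1(M,N)=Z^1(M,N)/B^1(M,N)$. Pushouts and pullbacks of extensions are given by composing cocycles with morphisms.

The formula
$$\{u,v\}=\sum_{a\in H}\varepsilon(a)\operatorname{tr}(u_av_{a^*})$$
defines a perfect pairing between $C^1(M,N)$ and $C^1(N,M)$. It satisfies $\{v,u\}=-\{u,v\}$. For morphisms $f,g$, we have
$$\{uf,v\}=\{u,fv\},\qquad\{gu,v\}=\{u,vg\}\tag{1}$$
whenever the compositions make sense. Expanding the trace gives $\{u,dp\}=\operatorname{tr}((\partial u)p)$ for $p\in C^0(N,M)$. Hence
$$Z^1(M,N)=B^1(N,M)^\perp .\tag{2}$$

By (2), the pairing induces a perfect pairing between $\operatorname{Ext}^1(M,N)$ and $\operatorname{Ext}^1(N,M)$. Since $\dim C^1=2\dim C^0-([M],[N])$, taking dimensions in (2) also gives Crawley-Boevey's formula
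$$\operatorname{ext}(M,N)=\hom(M,N)+\hom(N,M)-([M],[N]).\tag{3}$$

## 3. Proof of the exchange formula

Choose $T\in Z$ that lies on no other component, and at which $\hom(X,-)$ and $\hom(Y,-)$ take their minimal values on $Z$. These points form a dense open subset of $Z$. Put
$$F=\{u\in C^1(T,T):u_a=0\text{ for all }a\in\Omega\},\qquad L=F\cap Z^1(T,T).$$
The trace pairing matches $a$ with $a^*$, so $F^\perp=F$.

**Step 1.** *If $u\in L$ and $f$ is a morphism from $X$ or $Y$ to $T$, then $uf$ is a coboundary.*

We treat $f:X\to T$; the other case is identical. We have $\partial u=0$, and $u_au_{a^*}=0$ for every $a$. So $T+zu$ satisfies the preprojective relation for every $z\in K$. This line is irreducible and passes through $T$, so it lies in $Z$.

The coboundary map for the pair $(X,T+zu)$ is $d_zp=dp+z\,up$. By the choice of $T$, its rank is at most $r=\operatorname{rank}d$. Choose $p_1,\dots,p_r$ such that $dp_1,\dots,dp_r$ is a basis of $B^1(X,T)$. For $z\ne0$ we have $uf=z^{-1}d_zf$, so the $r+1$ vectors
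$$d_zp_1,\ \dots,\ d_zp_r,\ uf$$
lie in the image of $d_z$ and are linearly dependent. Dependence is a closed condition, so it persists at $z=0$. Thus $uf\in B^1(X,T)$.

**Step 2.** *If $f:X\to T$ and $g:Y\to T$ are morphisms and $h\in Z^1(T,Y)$, then $ghf$ is a coboundary.*

For every $u\in L$, equations (1), (2) and Step 1 give $\{gh,u\}=\{h,ug\}=0$. Therefore
$$gh\in L^\perp=F^\perp+Z^1(T,T)^\perp=F+B^1(T,T).$$
Write $gh=v+b$ with $v\in F$ and $b\in B^1(T,T)$. Since $gh$ and $b$ are cocycles, $v\in L$. By Step 1 again, $ghf=vf+bf$ is a coboundary.

**Step 3.** Let $\xi\in\operatorname{Ext}^1(Y,X)$ and $\eta\in\operatorname{Ext}^1(X,Y)$ be the classes of the two given sequences. We have an exact sequence
$$0\to\operatorname{Hom}(Y,T)\to\operatorname{Hom}(E,T)\to\operatorname{Hom}(X,T)\xrightarrow{\,f\mapsto f\xi\,}\operatorname{Ext}^1(Y,T).$$
So $\hom(E,T)\le\hom(X,T)+\hom(Y,T)$, with equality unless $f\xi\ne0$ for some $f:X\to T$. Likewise $\hom(E',T)\le\hom(X,T)+\hom(Y,T)$, with equality unless $g\eta\ne0$ for some $g:Y\to T$.

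Suppose that $f\xi\ne0$. By duality there is $h\in\operatorname{Ext}^1(T,Y)$ with
$$\{hf,\xi\}=\{h,f\xi\}\ne0 .$$
Then $hf$ is a nonzero element of $\operatorname{Ext}^1(X,Y)$, a space of dimension at most one. So $\eta$ is a multiple of $hf$, and Step 2 gives $g\eta=0$ for every $g$. Hence at least one of the two inequalities is an equality. This proves Theorem 2. ∎

## 4. The modules $N(\gamma)$

For a dominant weight $\lambda=\sum_i\lambda_i\omega_i$, let $J(\lambda)$ be the injective envelope of $\bigoplus_iS_i^{\lambda_i}$. Since $\operatorname{Hom}(-,J(\lambda))$ is exact,
$$\hom(T,J(\lambda))=(\lambda,[T]).\tag{4}$$
The *weight* of a submodule $X\subseteq J(\lambda)$ is $[X]-\lambda$.

**Lemma 3.** *Let $X\subseteq J(\lambda)$ have weight $\gamma$.*

(i) *For every module $T$,*
$$\hom(X,T)=(\gamma,[T])+\hom(T,J(\lambda)/X).$$

(ii) *We have $|\gamma|\le|\lambda|$. If equality holds, then $X$ is the only submodule of weight $\gamma$, and $\operatorname{Hom}(X,J(\lambda)/X)=0$.*

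*Proof.* For (i), take dimensions in the exact sequence
$$0\to\operatorname{Hom}(T,X)\to\operatorname{Hom}(T,J(\lambda))\to\operatorname{Hom}(T,J(\lambda)/X)\to\operatorname{Ext}^1(T,X)\to0$$
and substitute (3) and (4).

For (ii), let $X'$ be any submodule of weight $\gamma$, possibly $X$ itself. By (4), $\hom(X,X')\le(\lambda,\lambda+\gamma)$. So (i) gives
$$0\le\hom(X',J(\lambda)/X)\le(\lambda-\gamma,\lambda+\gamma)=|\lambda|^2-|\gamma|^2 .$$
If $|\gamma|=|\lambda|$, then every morphism $X'\to J(\lambda)/X$ vanishes. In particular $X'\subseteq X$, and hence $X'=X$. ∎

Let $\mathfrak m_k\subset\Pi$ be the annihilator of $S_k$. For a word $\mathbf w=k_1\cdots k_r$ in the alphabet $I$, define the submodule
$$\operatorname{soc}_{\mathbf w}M=\{x\in M:\mathfrak m_{k_r}\cdots\mathfrak m_{k_1}x=0\}.$$
It is zero for the empty word, and $\operatorname{soc}_kM$ is the $S_k$-isotypic part of the socle. The definition shows directly that $\operatorname{soc}_{\mathbf w}$ commutes with direct sums, that $\operatorname{soc}_{\mathbf w}M\subseteq\operatorname{soc}_{\mathbf wk}M$, and that
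$$\operatorname{soc}_{k\mathbf w}M/\operatorname{soc}_{\mathbf w}M=\operatorname{soc}_k(M/\operatorname{soc}_{\mathbf w}M).\tag{5}$$
It also shows that if $\Phi:M\to M'$ is a morphism with kernel $\operatorname{soc}_kM$, then
$$\operatorname{soc}_{\mathbf wk}M=\Phi^{-1}(\operatorname{soc}_{\mathbf w}M').\tag{6}$$

**Proposition 4.** *If $\mathbf w$ is a reduced word for $w\in W$, then $\operatorname{soc}_{\mathbf w}J(\lambda)$ has weight $-w\lambda$.*

*Proof.* This is clear for the empty word. Suppose that $X=\operatorname{soc}_{\mathbf w}J(\lambda)$ has weight $\gamma=-w\lambda$ and that $k\mathbf w$ is reduced. Then $w^{-1}\alpha_k$ is positive, so $(\gamma,\alpha_k)\le0$ and $|\gamma-\alpha_k|>|\lambda|$.

By Lemma 3(ii), no submodule has weight $\gamma-\alpha_k$. Hence $\operatorname{Hom}(X,S_k)=0$, and Lemma 3(i) gives $\hom(S_k,J(\lambda)/X)=-(\gamma,\alpha_k)$. By (5), the weight of $\operatorname{soc}_{k\mathbf w}J(\lambda)$ is $\gamma-(\gamma,\alpha_k)\alpha_k=s_k\gamma$. ∎

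Every weight $\gamma$ equals $-w\lambda$ for some $w$ and a unique dominant $\lambda$. By Proposition 4 and Lemma 3(ii), $J(\lambda)$ has exactly one submodule of weight $\gamma$, namely
$$N(\gamma)=\operatorname{soc}_{\mathbf w}J(\lambda).$$
Since $\operatorname{soc}_{\mathbf w}$ commutes with direct sums,
$$N(\gamma+\delta)\cong N(\gamma)\oplus N(\delta)\quad\text{if $\gamma,\delta$ lie in the same closed Weyl chamber.}\tag{7}$$
A module embeds in $J(\omega_i)$ exactly when its socle is $S_i$ or zero. So these are the modules described in Section 1.1, and we have proved their existence and uniqueness.

**Proposition 5.** *For every weight $\gamma$ and every module $T$,*
$$D_\gamma(T)=\max\{(\gamma,[U]):U\subseteq T\text{ a submodule}\}.$$

*Proof.* Let $X=N(\gamma)\subseteq J(\lambda)$. For any submodule $U\subseteq T$, Lemma 3(i) gives
$$\hom(X,T)\ge\hom(X,U)\ge(\gamma,[U]).$$
Now let $U$ be the sum of the images of all morphisms $X\to T$. The first inequality is then an equality. Since $U$ is a quotient of a direct sum of copies of $X$, Lemma 3(ii) gives $\operatorname{Hom}(U,J(\lambda)/X)=0$. So the second is an equality too. ∎

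**Proof of Theorem 1(a).** We have $N(-\omega_i)=0$, which gives (BZ1). By Proposition 5, $D_\gamma(T)$ is subadditive in $\gamma$. Using (7) and the identity $\sum_{k\sim i}\omega_k=\omega_i+s_i\omega_i$, we get
$$\sum_{k\sim i}D_{-w\omega_k}(T)=D_{-w\omega_i-ws_i\omega_i}(T)\le D_{-w\omega_i}(T)+D_{-ws_i\omega_i}(T).$$
This is (BZ2). ∎

*Remark.* By Proposition 5 and (7), the support function of $\operatorname{conv}\{[U]:U\subseteq T\}$ is linear on each Weyl chamber. So this polytope is cut out by the inequalities $(\gamma,v)\le D_\gamma(T)$ for $\gamma\in\Gamma$. This gives the formulation used in [BKT].

## 5. The tropical Plücker relations

Fix $w,i,j$ as in (BZ3). The six modules that occur in the relation are
$$X^-=N(-w\omega_i),\qquad X=N(-ws_i\omega_i),\qquad X^+=N(-ws_js_i\omega_i)$$
inside $J(\omega_i)$, and
$$Y^-=N(-w\omega_j),\qquad Y=N(-ws_j\omega_j),\qquad Y^+=N(-ws_is_j\omega_j)$$
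inside $J(\omega_j)$.

**Lemma 6.** *We have $\operatorname{ext}(X,Y)\le1$, and there are exact sequences*
$$0\to X\to X^+\oplus Y^-\to Y\to0,\qquad0\to Y\to Y^+\oplus X^-\to X\to0 .$$

*Proof.* By (3) and (4),
$$\begin{aligned}
\operatorname{ext}(X,Y)&\le(\omega_j,[X])+(\omega_i,[Y])-([X],[Y])\\
&=(\omega_i,\omega_j)-([X]-\omega_i,[Y]-\omega_j)\\
&=(\omega_i,\omega_j)-(\omega_i-\alpha_i,\omega_j-\alpha_j)=1 .
\end{aligned}$$

By symmetry it remains to construct the first sequence. Lemma 3(i), applied to $S_i\subseteq J(\omega_i)$, gives
$$\hom(S_k,J(\omega_i)/S_i)=2\delta_{ik}-(\alpha_i,\alpha_k).$$
So $J(\omega_i)/S_i$ has socle $\bigoplus_{k\sim i}S_k$. Embedding it in its injective envelope, we obtain a morphism with kernel $S_i$,
$$(\phi,\psi):J(\omega_i)\to J(\omega_j)\oplus J(\mu),\qquad\text{where }\mu=\sum_{k\sim i,\ k\ne j}\omega_k .$$

Let $\mathbf w$ be a reduced word for $w$. The roots $w\alpha_i$, $w\alpha_j$ and $ws_j\alpha_i=w\alpha_i+w\alpha_j$ are positive, so the words $\mathbf wi$, $\mathbf wj$ and $\mathbf wji$ are reduced. In particular $Y^-\subseteq Y$. Applying (6) to $\mathbf wi$ and $\mathbf wji$ gives
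$$X=\phi^{-1}(Y^-)\cap\psi^{-1}(N(-w\mu)),\qquad X^+=\phi^{-1}(Y)\cap\psi^{-1}(N(-ws_j\mu)).$$
Since $s_j\mu=\mu$, the two conditions involving $\psi$ coincide. Thus $\phi(X^+)\subseteq Y$ and $X=X^+\cap\phi^{-1}(Y^-)$. Therefore the morphism
$$X^+\oplus Y^-\to Y,\qquad(x,y)\mapsto\phi(x)-y$$
has kernel isomorphic to $X$. It is surjective because $[X^+]-[X]=w\alpha_j=[Y]-[Y^-]$. ∎

**Proof of Theorem 1(b).** Apply Theorem 2 to the sequences of Lemma 6. For generic $T\in Z$, its conclusion is exactly (BZ3). Conditions (BZ1) and (BZ2) hold by part (a). ∎

## 6. The crystal isomorphism

We first recall the two crystal structures. In both, $\varepsilon_i=\varphi_i-(\alpha_i,\operatorname{wt})$, and $\tilde e_i$ is a bijection from the whole crystal onto the set where $\varphi_i>0$. The operator $\tilde f_i$ is its inverse on that set and is undefined elsewhere.

**The crystal $\mathbf B$** ([L1, §8]; see also [KS, §5.2]). A component $Z$ of $\Lambda(\nu)$ has weight $\nu$, and $c=\varphi_i(Z)$ is the generic value of $\hom(T,S_i)$ on $Z$. To $Z$ is attached a component $\bar Z=\tilde f_i^{\,c}Z$ with $\varphi_i(\bar Z)=0$. By construction, there is an irreducible variety of embeddings $T'\hookrightarrow T$ with cokernel $S_i^c$ whose two projections dominate $\bar Z$ and $Z$. The component $\tilde e_iZ$ is the unique one with the same $\bar Z$ and with $\varphi_i=c+1$.

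**The crystal $\mathcal{MV}$** ([K2, §3, especially Theorem 3.5]). The structure transported from $B(-\infty)$ by $b\mapsto P(b)$ is given by
$$\operatorname{wt}A=\sum_iA_{\omega_i}\alpha_i,\qquad\varphi_i(A)=A_{s_i\omega_i}-(s_i\omega_i,\operatorname{wt}A).$$
The element $\tilde e_iA$ is the unique BZ datum of weight $\operatorname{wt}A+\alpha_i$ that agrees with $A$ at every $\gamma\in\Gamma$ with $(\gamma,\alpha_i)\le0$. These are the conventions of [BK]. In the notation of [K2], one has $M_\gamma=-A_\gamma$, and our $\tilde e_i$ is the operator $f_i$.

**Proof of Theorem 1(c).**

*Weights.* Proposition 5 gives $D_{\omega_i}(T)=(\omega_i,[T])$. So $\operatorname{Pol}$ preserves weights.

*The functions $\varphi_i$.* Let $\lambda$ be the dominant weight in $-W\omega_i$. By the preceding equality and Lemma 3(i), $\operatorname{Hom}(T,J(\lambda)/N(\omega_i))=0$ for every $T$. Thus $N(\omega_i)=J(\lambda)$. It follows that $J(\lambda)/N(s_i\omega_i)$ has dimension vector $\alpha_i$, so it is $S_i$. Lemma 3(i) now reads
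$$D_{s_i\omega_i}(T)-(s_i\omega_i,[T])=\hom(T,S_i).$$
So $\operatorname{Pol}$ preserves $\varphi_i$, and hence $\varepsilon_i$.

*The operators.* Suppose that $(\gamma,\alpha_i)\le0$. Then $\operatorname{Hom}(N(\gamma),S_i)=0$ by Proposition 5, so $D_\gamma(T')=D_\gamma(T)$ whenever $T/T'\cong S_i^c$. Taking a general point of the irreducible variety of embeddings, we get $D_\gamma(\bar Z)=D_\gamma(Z)$. Since $Z$ and $\tilde e_iZ$ have the same $\bar Z$, this gives $D_\gamma(\tilde e_iZ)=D_\gamma(Z)$.

By part (b), $\operatorname{Pol}(\tilde e_iZ)$ is a BZ datum, and its weight is $\operatorname{wt}Z+\alpha_i$. It therefore equals $\tilde e_i\operatorname{Pol}(Z)$. Since $\operatorname{Pol}$ preserves $\varphi_i$, it also commutes with $\tilde f_i$.

*Bijectivity.* The crystal $\mathcal{MV}\cong B(-\infty)$ is generated under the $\tilde e_i$ by its unique element of weight zero. So $\operatorname{Pol}$ is surjective.

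For injectivity, use induction on the height of the weight; the variety $\Lambda(0)$ is a point. Suppose that $\operatorname{Pol}(Z)=\operatorname{Pol}(Z')$ has nonzero weight. A nonzero module has a simple quotient, so $\varphi_i(Z')=\varphi_i(Z)>0$ for some $i$. Then $\tilde f_iZ$ and $\tilde f_iZ'$ have the same image, so they are equal by induction. Hence $Z=Z'$.

*The labelling.* We have shown that $b\mapsto\operatorname{Pol}^{-1}(P(b))$ is a crystal isomorphism $B(-\infty)\to\mathbf B$. There is at most one such isomorphism, because $B(-\infty)$ is generated by its element of weight zero. So this isomorphism is $b\mapsto\Lambda_b$. ∎
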